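\documentclass[aps,prb,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\To}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Orbital order in the asymmetric Hubbard model at every repulsion and every mass ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the half-filled asymmetric Hubbard model for arbitrary repulsion $U>0$ and hopping ratio $0<r\le1$. Numerical solutions of dynamical mean field theory (DMFT) indicate that it always orders at low temperature, but existing proofs require large $U$ or small $r$. We prove that below a positive temperature $T_*(U,r)$ no disordered solution minimizes the DMFT free energy, and that an orbitally ordered one does. The argument treats metals and Mott insulators together and does not use spin rotation symmetry. We then show that the order survives in three dimensions, throughout the ordered region of DMFT, on lattices with a large but fixed number of sites per cell and annealed Gaussian hopping amplitudes. The cubic lattice with uniform hopping is not covered.
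\end{abstract}

\maketitle

\section{Introduction}

Two fermionic species in an optical lattice provide a simple setting in which to ask when repulsion produces long-range order. Equal hoppings give the Hubbard model (HM), and one immobile species gives the Falicov-Kimball model (FKM). The asymmetric Hubbard model (AHM) joins the two through the ratio $r=t_h/t_l$ of the heavy and light hoppings.

Winograd, Chitra and Rozenberg \cite{WCR} obtained the phase diagram of the half-filled AHM by solving numerically the equations of dynamical mean field theory (DMFT) \cite{GKKR}. Their main finding is that, for every $U>0$ and every $r$, the disordered metallic and insulating solutions give way at low temperature to staggered orbital order. For $r\ne1$ they also find a charge density wave. Related results were obtained with DMFT in Ref.~\cite{SCH} and with quantum Monte Carlo on the square lattice in Ref.~\cite{LW}. Ueltschi \cite{Ue} conjectured long-range order for all hopping ratios.

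The proofs known to us cover only the edges of the $(U,r)$ plane. At $r=0$, Kennedy and Lieb \cite{KL} established order for all $U$, and the infinite-dimensional model is solved exactly \cite{vDV}. For small $r$, order is known at large $U$ \cite{DFF}, and at all $U$ if each plaquette carries flux $\pi$ \cite{MP}. At $r=1$ and large $U$, Mishra and Senthilkumar \cite{MS} recently proved N\'eel order in the ground state, and at positive temperature in $d\ge4$. At weak coupling the infinite-dimensional HM has been treated by perturbation theory \cite{vD}. We know of no proof for intermediate $U$ and $r$ of order one, even within DMFT.

In this paper we prove orbital order for all $U>0$ and $0<r\le1$. We do so first in DMFT, and then on three-dimensional lattices of large finite connectivity with annealed hopping. The obstacle at intermediate coupling is that the disordered solution is unknown, so our argument avoids computing it. If that solution is stable, the light particles have a bounded staggered susceptibility, since otherwise the heavy ones would amplify it into an instability. A Ward identity then limits the long-time part of the Weiss field. On the other hand, a phase twist of the Lieb-Schultz-Mattis type \cite{LSM} forces that part to be present on every time scale. These two statements conflict at low temperature.

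In Sec.~\ref{sec:model} we define the model, state the results and collect the tools. In Sec.~\ref{sec:dis} we exclude the disordered phase, and in Sec.~\ref{sec:ord} we establish the ordered one. Section~\ref{sec:concl} summarizes what is and is not proved. Three technical lemmas are proved in the appendices.

\section{Model and Method}
\label{sec:model}

\subsection{Hamiltonian}

Consider cells $X\in\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $L\ge4$ even. Each cell contains $N$ sites of sublattice $A$ and $N$ sites of sublattice $B$. The Hamiltonian is
\begin{equation}
H=-\sum_{x\in A,\,y\in B}\ \sum_{\sigma=l,h}t_\sigma\xi_{xy}\,(c^\dagger_{x\sigma}c_{y\sigma}+\mathrm{h.c.})+U\sum_x(n_{xl}-\tfrac12)(n_{xh}-\tfrac12).
\label{H}
\end{equation}
We set $t_l=1/2$ and $t_h=r/2$, as in Ref.~\cite{WCR}, and write $u=U/4$, $g_\sigma=t_\sigma^2/4$, $\beta=1/T$ and $Z(\xi)=\Tr e^{-\beta H}$. The Gibbs state $\langle\cdot\rangle_\xi$ is half filled by particle-hole symmetry.

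Let $\mathbb E$ denote the average over independent centered Gaussians $\xi_{xy}$ of variance $J_{XY}/N$, where $x\in X$ and $y\in Y$. Here $J=(1-\nabla^2)^{-1}$ and $\nabla^2$ is the lattice Laplacian. Thus $J$ decays exponentially and its rows sum to one. Random hopping is a standard realization of the semicircular density of states \cite{GKKR}. We draw the amplitudes from the annealed law
\begin{equation}
\mu(d\xi)=Z(\xi)\,\mathbb E(d\xi)/\mathbb EZ .
\label{mu}
\end{equation}

This law is close to the independent one. Let $\rho_\sigma$ be the one-body density matrix. Then $|\partial\ln Z/\partial\xi_{xy}|\le\beta\sum_\sigma|\rho_\sigma(x,y)|$, and $\sum_y|\rho_\sigma(x,y)|^2\le1$. By the Gaussian logarithmic Sobolev inequality \cite{Gr}, the relative entropy of $\mu$ with respect to $\mathbb E$ is at most $2\beta^2$ per cell, while a cell has of order $N^2$ bonds.

We introduce Majorana operators, with squares equal to one, by
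\[
c_{x\sigma}=\tfrac12(\gamma_{x\sigma}+i\epsilon_\sigma\gamma'_{x\sigma})\ \text{ on }A,\qquad
c_{y\sigma}=\tfrac i2(\gamma_{y\sigma}-i\epsilon_\sigma\gamma'_{y\sigma})\ \text{ on }B,
\]
where $\epsilon_l=1$ and $\epsilon_h=-1$. In terms of $s_{x\sigma}=i\gamma_{x\sigma}\gamma'_{x\sigma}$,
\begin{equation}
H=-\sum_{x,y,\sigma}\frac{t_\sigma\xi_{xy}}2\,(i\gamma_{x\sigma}\gamma_{y\sigma}-i\gamma'_{x\sigma}\gamma'_{y\sigma})-u\sum_xs_{xl}s_{xh}.
\label{HM}
\end{equation}
The orbital order parameter of Ref.~\cite{WCR} is the staggered average of $(n_l-n_h)/2$. It equals
\[
\hat m_o=\frac1{2N|\Lambda|}\sum_x\frac{s_{xl}+s_{xh}}4 .
\]

\subsection{Mean-field equations}

A Weiss field is a triple $\Delta=(a,b,M)$ of complex square-integrable kernels on $[0,\beta]\times\{l,h\}$, with $a$ and $b$ antisymmetric. The impurity partition function is
\begin{equation}
P(\Delta)=\operatorname{tr}\To\exp\Big[u\int s_ls_h+\iint\big(\tfrac12\gamma a\gamma+\tfrac12\gamma'b\gamma'+i\gamma M\gamma'\big)\Big].
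\label{P}
\end{equation}
Here $\operatorname{tr}$ is the normalized trace on one site, and the times serve only as labels for the ordering $\To$. We write $\langle\cdot\rangle_\Delta$ for the corresponding time-ordered averages. A bar denotes complex conjugation of a kernel, without transposition. Define
\begin{equation}
\Psi(\Delta)=2\ln|P(\Delta)|-\|\Delta\|^2,\qquad
\|\Delta\|^2=\sum_{\sigma\sigma'}\frac4{t_\sigma t_{\sigma'}}\iint\big(\tfrac12|a_{\sigma\sigma'}|^2+\tfrac12|b_{\sigma\sigma'}|^2+|M_{\sigma\sigma'}|^2\big).
\end{equation}
The stationary points of $\Psi$ satisfy
\begin{equation}
(\bar a,\bar b,\bar M)_{\sigma\sigma'}=\frac{t_\sigma t_{\sigma'}}4\,\big\langle(\gamma_\sigma\gamma_{\sigma'},\ \gamma'_\sigma\gamma'_{\sigma'},\ i\gamma_\sigma\gamma'_{\sigma'})\big\rangle_\Delta .
\label{sc}
\end{equation}
These are the DMFT equations of the Bethe lattice, with $\Delta$ acting on $A$ and $\bar\Delta$ on $B$. For normal, orbital-diagonal and time-translation invariant fields they reduce to the two-sublattice equations of Ref.~\cite{WCR}. We impose no such ansatz.

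We call $\Delta$ an \emph{equilibrium solution} if it is a global maximizer of $\Psi$. We call it \emph{disordered} if $M=0$, $b=a$ and $a_{lh}=0$. All the paramagnetic solutions of Ref.~\cite{WCR}, metallic or insulating, are disordered in this sense.

The link with Eq.~\eqref{H} is the following. Let $\nu$ be the complex Gaussian measure with density proportional to $\exp[-N\sum_{XY}(J^{-1})_{XY}\langle\Delta_X,\Delta_Y\rangle]$. Integrals over $\nu$ are taken with finitely many real Fourier modes in each time variable, and this cutoff is removed at the end.

\begin{lemma}\label{lem:N}
Let $\cQ\ge0$ be a Hermitian form involving finitely many modes. Then $\Psi-\cQ$ is weakly upper semicontinuous and attains its maximum. Moreover
\begin{gather}
4^{-2N|\Lambda|}\,\mathbb EZ=\int d\nu\prod_X|P(\Delta_X)|^{2N}\ \ge\ e^{N|\Lambda|\max\Psi},\label{low}\\
\int d\nu\prod_Xe^{-N\cQ(\Delta_X)}|P(\Delta_X)|^{2N}\ \le\ e^{N|\Lambda|[\max(\Psi-\cQ)+o(1)]},\label{up}
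\end{gather}
where $o(1)\to0$ as $N\to\infty$, uniformly in $L$ and in the cutoff. Every equilibrium solution satisfies
\begin{equation}
|1+\langle s_\sigma(\tau)s_{\sigma'}(\tau')\rangle_\Delta|\le2 .
\label{ins}
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:N}. Taking $\cQ=0$ shows that, up to a constant, $-T\max\Psi$ is the limiting free energy per pair of sites.

\subsection{Long-range order phase}

\begin{theorem}\label{th1}
For each $U>0$ there is $C(U)<\infty$ with the following property. If $0<r\le1$ and
\[
T<T_*(U,r)=e^{-C(U)/r^2},
\]
then no equilibrium solution is disordered. Furthermore, at any temperature at which no equilibrium solution is disordered, there is one with $\int_0^\beta\langle s_l+s_h\rangle_\Delta\,d\tau>0$.
\end{theorem}

\begin{theorem}\label{th2}
Let $d\ge3$, and suppose that no equilibrium solution at $(U,r,T)$ is disordered. Then there are $c>0$ and $N_0$ such that, for all $N\ge N_0$ and all even $L\ge4$,
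\[
\int\mu(d\xi)\,\langle\hat m_o^2\rangle_\xi\ \ge\ c .
\]
In particular, this holds for all $U>0$, $0<r\le1$ and $0<T<T_*(U,r)$.
\end{theorem}

Since $N_0$ does not depend on $L$, Theorem~\ref{th2} gives long-range order in the thermodynamic limit at fixed $N$. As $\hat m_o^2\le1/4$, the Hamiltonian \eqref{H} with frozen amplitudes has $\langle\hat m_o^2\rangle_\xi\ge c/2$ with $\mu$-probability at least $2c$.

\subsection{Positivity and gauge transformations}

Expand Eq.~\eqref{P} in $u$ and $M$. Let $\cC=\{\tau_1,\dots,\tau_k\}$ be the set of interaction vertices, with measure $d\lambda=\sum_k(u^k/k!)\,d\tau_1\cdots d\tau_k$. For points $j=(\sigma_j,\tau'_j)$ put
\[
W_a(\cC,1,\dots,n)=\operatorname{tr}\To\,e^{\frac12\gamma a\gamma}\prod_{\tau\in\cC}\gamma_l(\tau)\gamma_h(\tau)\ \gamma(1)\cdots\gamma(n).
\]
Wick's theorem applies, with contraction $\delta_{\sigma\sigma'}\operatorname{sgn}(\tau-\tau')$. For even $n$, the product $\prod_ji\gamma(j)\gamma'(j')$ equals $\gamma(1)\cdots\gamma(n)\gamma'(1')\cdots\gamma'(n')$. For odd $n$ the trace vanishes. Hence
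\begin{equation}
P(\Delta)=\int d\lambda\sum_n\frac1{n!}\int W_a(\cC,1,\dots,n)\prod_{j=1}^nM(j,j')\ W_b(\cC,1',\dots,n').
\label{exp}
\end{equation}
Since $W_{\bar a}=\overline{W_a}$, this is a sum of squares when $b=\bar a$ and $M\ge0$. It is the positivity that removes the sign problem from the AHM \cite{LW,HC,Wei}.

For an operator $F$ on $L^2([0,\beta]\times\{l,h\})$ let $Q(F)=i\iint\gamma F\gamma'$. If $F$ multiplies species $\sigma$ by a function $f$, then $Q(F)=\int fs_\sigma$. The identity on species $\sigma$ is denoted $\one_\sigma$.

Now take $\Delta=(a,\bar a,0)$ with $P(\Delta)>0$, and define $B(F,F')=\langle Q(F)Q(F')\rangle_\Delta$. If $F$ and $F'$ have kernels $f\bar f$ and $f'\bar f'$, then
\begin{equation}
B(F,F')=P^{-1}\int d\lambda\,|W_a(\cC,f,f')|^2\ \ge\ 0 ,
\label{B}
\end{equation}
where the arguments of $W_a$ are integrated against $f$ and $f'$. Thus $B$ is symmetric, real on Hermitian operators, and nonnegative on positive ones. Define $K_\sigma F$ by $\Tr[(K_\sigma F)F']=B(F,F')$ for all $F'$ acting on species $\sigma$. The maps $K_\sigma$ preserve positivity, and $\Tr K_\sigma F=B(F,\one_\sigma)$.

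The next lemma follows from a Lee-Yang property and is proved in Appendix~\ref{app:LY}. Lee-Yang and stability theorems for Hubbard models appear in Refs.~\cite{RMZT,MS}, and part (i) follows Newman \cite{New}.

\begin{lemma}\label{lem:LY}
Let $\Delta=(a,\bar a,0)$ be an equilibrium solution.

(i) If $f\ge0$ is a step function on one species and $B(f,f)<2$, then $\langle e^{iQ(f)}\rangle_\Delta>0$.

(ii) If $F\ge0$ and $s_1,s_2,s_3$ are insertions of the form $s_\sigma(\tau)$, then $\langle Q(F)s_1s_2s_3\rangle_\Delta\le3\sum_j\langle Q(F)s_j\rangle_\Delta$.
\end{lemma}

Finally, let $\theta(\tau)$ be a real Lipschitz function with $\theta(\beta)-\theta(0)=2\pi n$, $n\in\mathbb Z$. For one species $\sigma$, substitute
\[
\gamma\to\gamma\cos\theta-\gamma'\sin\theta,\qquad\gamma'\to\gamma'\cos\theta+\gamma\sin\theta
\]
in the sources of Eq.~\eqref{P}. This defines a field $\Delta^\theta$ with $\|\Delta^\theta\|=\|\Delta\|$. The substitution is conjugation by $e^{-i\theta s_\sigma/2}$, which commutes with the interaction. Combining adjacent factors in the time-ordered product, and using $e^{-i\pi s_\sigma}=-1$, gives
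\begin{equation}
P(\Delta^\theta)=(-1)^nP(\Delta)\,\big\langle e^{\frac i2\int\dot\theta s_\sigma}\big\rangle_\Delta .
\label{gauge}
\end{equation}

\section{Results}

\subsection{Disordered phase}
\label{sec:dis}

Suppose that $(a,a,0)$ is a disordered equilibrium solution and that $\beta\ge1$. We shall show that $\ln\beta\le C(U)/r^2$, which is the first claim of Theorem~\ref{th1}.

By Eq.~\eqref{exp} and the Cauchy-Schwarz inequality, $|P(a,a,0)|\le P(a,\bar a,0)$. Hence $\Delta=(a,\bar a,0)$ is also an equilibrium solution, and we work with it from now on. Below, $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\op$ are the unweighted trace, Hilbert-Schmidt and operator norms.

\subsubsection{Stability conditions}

Perturb $\Delta$ by a Hermitian $M=F_l\oplus F_h$. The first-order term in $\Psi$ vanishes, and the second-order term gives
\begin{equation}
B(M,M)\le\|F_l\|_2^2/g_l+\|F_h\|_2^2/g_h .
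\label{stab}
\end{equation}
Positivity implies $|B(M,M)|\le B(|M|,|M|)$, so the same bound holds for $-B$. Therefore
\begin{equation}
\|K_{\sigma'}F\|_2\le\|F\|_2/\sqrt{g_\sigma g_{\sigma'}}\qquad\text{for $F$ on species $\sigma$.}
\label{Knorm}
\end{equation}
In particular, $\cL=g_lK_l$ is a self-adjoint contraction on the Hermitian Hilbert-Schmidt operators of the light species.

Let $f,f'$ be unit vectors of species $\sigma$. The Cauchy-Schwarz inequality and Eqs.~\eqref{B} and \eqref{Knorm} give
\[
|\langle\gamma(f)\gamma(f')\rangle_\Delta|^2\le B(f\bar f,f'\bar f')\le1/g_\sigma .
\]
With Eq.~\eqref{sc} this yields
\begin{equation}
\|a\|_\op\le\max_\sigma\sqrt{g_\sigma}=1/4 .
\label{aop}
\end{equation}

\subsubsection{Susceptibility of the light particles}

The repulsion enters through the following lemma, proved in Appendix~\ref{app:H}. It is a nonperturbative form of the Hartree term: a polarization of one species induces a comparable response in the other.

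\begin{lemma}\label{lem:H}
There is a constant $C_0$, depending only on $U>0$, with the following property. Let $F\ge0$ act on species $\sigma$, and be either Hilbert-Schmidt or equal to $\one_\sigma$. If $\sigma'\neq\sigma$, then
\[
\Tr K_\sigma F+\Tr K_{\sigma'}F\le C_0\sqrt\beta\,\|K_{\sigma'}F\|_2 .
\]
\end{lemma}

For a light $F\ge0$, take $F_l=F$ and $F_h=g_hK_hF$ in Eq.~\eqref{stab}, and drop $B(F_h,F_h)\ge0$. Together with the lemma, this gives
\begin{equation}
\frac{\|F\|_2^2}{g_l}-B(F,F)\ \ge\ g_h\|K_hF\|_2^2\ \ge\ \frac{g_h}{C_0^2\beta}\,B(F,\one_l)^2 .
\label{surplus}
\end{equation}

A first consequence is that $\cL$ has no eigenvalue $\pm1$. Indeed, if $\cL F=\pm F$, the left side of Eq.~\eqref{surplus} vanishes for $|F|$. Then $B(|F|,|F|)\le\|F\|_\op B(|F|,\one_l)=0$, so $F=0$. It follows that $\cL^n\to0$ strongly.

Next, put $w=g_lK_l\one_l$ and define
\begin{equation}
\chi(\tau)=\Big\langle s_l(\tau)\,Q\Big(\one_l+\sum_{n\ge0}\cL^nw\Big)\Big\rangle_\Delta\ \ge\ 0 .
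\end{equation}
This is the staggered susceptibility of the light particles when the heavy Weiss field is held fixed. We claim that
\begin{equation}
\bar\chi:=\frac1\beta\int_0^\beta\chi(\tau)\,d\tau\ \le\ \frac{C_0^2}{g_h}+\frac{C_0^2}{\sqrt{g_lg_h}}\ \le\ \frac{32C_0^2}{r^2}.
\label{chi}
\end{equation}

To see this, let $F=\sum_{n\geq0} q^n\cL^nw$ with $0<q<1$. From $F-q\cL F=w$ we get $\|F\|_2^2/g_l-qB(F,F)=B(F,\one_l)$. Equation~\eqref{surplus} then gives $B(F,\one_l)\le C_0^2\beta/g_h$, and we let $q\to1$.

It remains to bound $B(\one_l,\one_l)$. Put $F'=K_h\one_l$. Lemma~\ref{lem:H}, applied to $F'$, and Eq.~\eqref{Knorm} give
\[
\|F'\|_2^2=\Tr K_hF'\big|_{F'\text{ paired with }\one_l}=B(F',\one_l)=\Tr K_lF'\le C_0\sqrt\beta\,\|K_lF'\|_2\le C_0\sqrt{\beta/g_lg_h}\;\|F'\|_2 ,
\]
where the first equality is just the definition $\Tr[(K_h\one_l)F']=B(\one_l,F')$. Lemma~\ref{lem:H}, applied to $\one_l$, now gives $B(\one_l,\one_l)\le C_0\sqrt\beta\,\|F'\|_2\le C_0^2\beta/\sqrt{g_lg_h}$. This proves Eq.~\eqref{chi}.

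\subsubsection{Ward identity}

In the rest of Sec.~\ref{sec:dis}, $a$ denotes the light block of the Weiss field, and only the light species is rotated. For periodic $\theta$, define the Hermitian operator $D_\theta=\theta\bar a-a\theta$.

To first order in $\theta$, the rotation changes the source in Eq.~\eqref{P} by $-iQ(D_\theta)$. For a light $F$, it changes $Q(F)$ by
\[
i\iint F(\tau,\tau')\,[\theta(\tau')\gamma(\tau)\gamma(\tau')-\theta(\tau)\gamma'(\tau)\gamma'(\tau')] .
\]
By Eq.~\eqref{sc}, the average of this expression is $-i\Tr(FD_\theta)/g_l$. Apply Eq.~\eqref{gauge} to $(a,\bar a,F)$, and compare the terms bilinear in $\theta$ and $F$. The result is
\[
\Tr(FD_\theta)/g_l+B(D_\theta,F)=-\tfrac12B(\dot\theta,F),
\]
that is,
\begin{equation}
(1+\cL)D_\theta=-\tfrac12g_lK_l\dot\theta .
\end{equation}
Since $\cL^n\to0$, we have $D_\theta=-\frac12g_l\sum_n(-\cL)^nK_l\dot\theta$. Split $\dot\theta$ into its positive and negative parts. Each map $\cL^nK_l$ preserves positivity, and $\Tr\cL^nK_lf=B(f,\cL^{n-1}w)$ for $n\ge1$. Therefore
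\begin{equation}
\|D_\theta\|_1\le\frac{g_l}2\int|\dot\theta|\,\chi\,d\tau .
\label{ward}
\end{equation}

A constant $\theta$ shows that $a$ is real, so $D_\theta=[\theta,a]$. If $0\le\theta\le1$, Eq.~\eqref{aop} gives $\|D_\theta\|_\op\le1/2$, and hence
\[
\iint a(\tau,\tau')^2[\theta(\tau)-\theta(\tau')]^2\le\|D_\theta\|_\op\|D_\theta\|_1\le\frac{g_l}4\int|\dot\theta|\,\chi\,d\tau .
\]
Let $\theta$ approach the indicator of half the time circle, with total variation 2, and average over its translates. The average of $[\theta(\tau)-\theta(\tau')]^2$ tends to $2\varrho/\beta$, where $\varrho$ is the distance between $\tau$ and $\tau'$ on the circle. We obtain
\begin{equation}
\frac1\beta\iint a(\tau,\tau')^2\,\varrho\ \le\ \frac{g_l}4\,\bar\chi .
\label{AY}
\end{equation}
The left side has the form of the Anderson-Yuval action \cite{AY} of a pair of spin flips. For a metallic bath it would grow as $\ln\beta$.

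\subsubsection{Winding of the phase}

Let $\theta$ increase linearly by $2\pi$ along an arc of length $\ell\le\beta$, with $e^{i\theta}=1$ outside the arc. Put $\delta=\Delta^\theta-\Delta$ and $Y=B(\dot\theta/2,\dot\theta/2)$. We claim that
\begin{equation}
\|\delta\|^2+Y\ge1/9 .
\label{anom}
\end{equation}

We may assume that $Y<2$ and $\|\delta\|<1$. Equation~\eqref{gauge} with $n=1$ and Lemma~\ref{lem:LY}(i) give $P(\Delta+\delta)/P(\Delta)<0$, so $\delta\ne0$. Consider the entire function
\[
\phi(z)=e^{-z\langle\Delta,\delta\rangle}P(\Delta+z\delta)/P(\Delta).
\]
The inner product $\langle\Delta,\delta\rangle$ is real, because $a$ is real. Thus $\phi(0)=1$ and $\phi(1)<0$. Since $\Delta$ is a global maximizer, $|\phi(z)|\le e^{|z|^2\|\delta\|^2/2}$. The Schwarz lemma on the disc of radius $1/\|\delta\|$ gives
\[
1<|\phi(1)-1|\le(1+\sqrt e)\|\delta\|\le3\|\delta\| ,
\]
which proves Eq.~\eqref{anom}.

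We now average Eq.~\eqref{anom} over the position of the arc. A direct computation gives
\[
\|\delta\|^2=\frac1{g_l}\iint a(\tau,\tau')^2\,|e^{i\theta(\tau)}-e^{i\theta(\tau')}|^2 .
\]
The last factor is at most $4\pi^2\min(\varrho^2/\ell^2,1)$, and it is nonzero for at most a fraction $2\ell/\beta$ of the positions. Its average is therefore at most $(8\pi^2\varrho/\beta)\min(\varrho/\ell,\ell/\varrho)$. Since $\langle s_ls_l\rangle_\Delta\ge0$, the average of $Y$ is at most $\pi^2\bar\chi/\ell$.

Sum over $\ell=1,2,4,\ldots\le\beta$. Using $\sum_\ell\min(\varrho/\ell,\ell/\varrho)\le4$ and Eq.~\eqref{AY}, we find
\begin{equation}
\tfrac19\log_2\beta\ \le\ 8\pi^2\bar\chi+2\pi^2\bar\chi .
\end{equation}
By Eq.~\eqref{chi}, $\ln\beta\le C(U)/r^2$. This proves the first claim of Theorem~\ref{th1}.

\subsection{Ordered phase}
\label{sec:ord}

Assume now that no equilibrium solution is disordered. Let $\mathcal G$ consist of the identity and the two constant rotations by $\pi/4$, one for each species. By Eq.~\eqref{gauge}, these leave $P$ and $\Psi$ invariant.

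Suppose that $M=0$, and rotate species $\sigma$. The new field has $M_{\sigma\sigma}$ proportional to $b_{\sigma\sigma}-a_{\sigma\sigma}$, and its off-diagonal blocks are proportional to $a_{lh}$ and $b_{lh}$. Consequently, a field which is not disordered has $M\ne0$ after some $R\in\mathcal G$.

\subsubsection{Infinite coordination}

Take an equilibrium solution with $M\ne0$. We use the polar decomposition, as in Lieb's argument \cite{Lieb}. Let $\kappa=\operatorname{diag}(\sqrt{t_\sigma/2})$, and write $\kappa^{-1}M\kappa^{-1}=VS$ with $S\ge0$ and $V$ a partial isometry. Factor $M=(\kappa VS^{1/2})(S^{1/2}\kappa)$ in Eq.~\eqref{exp}. The Cauchy-Schwarz inequality gives
\[
|P(\Delta)|^2\le P(\Delta_1)P(\Delta_2),\qquad
\Delta_1=(a,\bar a,\kappa VSV^\dagger\kappa),\quad\Delta_2=(\bar b,b,\kappa S\kappa).
\]
Since $\|\Delta_1\|^2+\|\Delta_2\|^2=2\|\Delta\|^2$, both fields are equilibrium solutions.

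In $\Delta_2$ the kernel $M_2=\kappa S\kappa$ is positive and nonzero. Equation~\eqref{exp} shows that $\langle Q(F)\rangle_{\Delta_2}\ge0$ for every $F\ge0$, and Eq.~\eqref{sc} shows that $\langle Q(M_2)\rangle_{\Delta_2}=\|S\|_2^2$. As $M_2\le\|M_2\|_\op\one$,
\[
\int_0^\beta\langle s_l+s_h\rangle_{\Delta_2}\,d\tau\ \ge\ \|S\|_2^2/\|M_2\|_\op>0 .
\]
This completes the proof of Theorem~\ref{th1}.

\subsubsection{Three and more dimensions}

Write $[\,\cdot\,]$ for averages in the probability measure proportional to $d\nu\prod_X|P(\Delta_X)|^{2N}$. It describes classical vector spins with a nearest-neighbor ferromagnetic coupling. It is invariant under translations and under $\mathcal G$.

\emph{Local order.} Let $\Pi_k\Delta$ be the projection of the component $M$ on the first $k$ Fourier modes in each time variable. Put $\cQ_k(\Delta)=\sum_{R\in\mathcal G}\|\Pi_kR\Delta\|^2$.

For some $k$, the form $\cQ_k$ is positive on every equilibrium solution. Otherwise, take for each $k$ an equilibrium solution on which $\cQ_k$ vanishes. A weak limit point of these is an equilibrium solution on which all $\cQ_k$ vanish, and so is disordered, contrary to assumption.

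Fix such a $k$. Since the maxima are attained, $\eta=\max\Psi-\max(\Psi-\cQ_k)>0$. Jensen's inequality and Eqs.~\eqref{low} and \eqref{up} give
\begin{equation}
3\big[\|\Pi_k\Delta_X\|^2\big]=[\cQ_k(\Delta_X)]\ \ge\ -\frac1{N|\Lambda|}\ln\big[e^{-N\sum_Y\cQ_k(\Delta_Y)}\big]\ \ge\ \eta-o(1).
\label{loc}
\end{equation}

\emph{Order of the Weiss field.} Let $e$ run over a real orthonormal basis of the range of $\Pi_k$, whose dimension we call $p$. The infrared bound \cite{FSS} holds for a nearest-neighbor ferromagnetic coupling with any single-site measure. It states here that the normalized Fourier coefficient of $\langle e,\Delta_X\rangle$ at wave vector $\mathbf q\ne0$ has mean square at most $C/[N\sum_i(1-\cos q_i)]$.

For $d\ge3$, the average of this bound over $\mathbf q\ne0$ is at most $C_d/N$, uniformly in $L$. Put $z_e=|\Lambda|^{-1}\sum_X\langle e,\Delta_X\rangle$. By Parseval's identity and Eq.~\eqref{loc}, for large $N$ there is an $e$ with
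\begin{equation}
[\,|z_e|^2]\ \ge\ \frac{\eta/3-o(1)}p-\frac{C_d}N\ \ge\ \frac\eta{4p}.
\label{ze}
\end{equation}

\emph{Order of the fermions.} Under $\nu$, the variable $z_e$ has variance $v=1/(N|\Lambda|)$ and is independent of the other modes. For holomorphic $\Phi$, Gaussian integration by parts gives
\[
\int d\nu\,|z_e|^2|\Phi|^2=v\int d\nu\,|\Phi|^2+v^2\int d\nu\,|\partial_{z_e}\Phi|^2 .
\]
Take $\Phi=\prod_XP(\Delta_X)^N$, which represents the $A$ sites, while $\bar\Phi$ represents the $B$ sites. Each derivative inserts $Q_x(e)$, summed over one sublattice. On removing the cutoff we obtain
\begin{equation}
[\,|z_e|^2]=v+\int\mu(d\xi)\,\langle\To Q_A(e)Q_B(e)\rangle_\xi ,
\label{ibp}
\end{equation}
where $Q_A$ and $Q_B$ are sublattice averages.

At fixed $\xi$, the expansion \eqref{exp} also holds on the lattice. Now $W$ contains the hopping of the $\gamma$ operators and, by Eq.~\eqref{HM}, the factor for $\gamma'$ is $\overline W$. For $x\ne y$, regard $W(\cC,\cdot_x,\cdot_y)$ as a vector in the two-particle space. Then $\langle\To Q_x(e)Q_y(e)\rangle_\xi$ is a positive average of the quadratic form of $e\otimes e$ in these vectors. Since $\|e\|_\op\le1$,
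\[
|\langle\To Q_x(e)Q_y(e)\rangle_\xi|\le\langle\To Q_x(\one)Q_y(\one)\rangle_\xi ,
\]
an inequality of Weingarten's type \cite{Wg}.

Let $\hat m_A$ and $\hat m_B$ be the sublattice averages of $(s_l+s_h)/4$, so that $\hat m_o=(\hat m_A+\hat m_B)/2$. In terms of the Duhamel inner product $(\cdot,\cdot)$,
\[
\langle\To Q_A(\one)Q_B(\one)\rangle_\xi=16\beta^2(\hat m_A,\hat m_B)\le16\beta^2(\hat m_o,\hat m_o)\le16\beta^2\langle\hat m_o^2\rangle_\xi .
\]
Equations~\eqref{ze} and \eqref{ibp} now prove Theorem~\ref{th2}, with $c=\eta/(128p\beta^2)$.

\section{Conclusions}
\label{sec:concl}

We have proved that the half-filled AHM has an orbitally ordered equilibrium state in DMFT at low temperature, for every repulsion and every nonzero hopping ratio. This establishes the orbital order found numerically in Ref.~\cite{WCR} over the whole parameter range, including the HM. We have also shown that the order is not an artifact of infinite dimensions. Wherever DMFT has no disordered equilibrium solution, a three-dimensional lattice of large finite connectivity has long-range order, at weak and intermediate coupling as well as at strong coupling.

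The results have definite limits. The hopping law \eqref{mu} depends on $U$, $r$ and $T$. In this respect it resembles the Nishimori-line disorder of Ref.~\cite{GS}. Independent quenched amplitudes, and the uniform cubic lattice, remain open. The bound $T_*$ is far from optimal, and it vanishes as $r\to0$ although the FKM is ordered. We have not proved that the ordered solution is unique or time-translation invariant, nor that the accompanying charge density wave has nonzero amplitude for all $r\ne1$. The cooling scheme of Ref.~\cite{WCR} is not addressed here.

\appendix

\section{Proof of Lemma~\ref{lem:N}}
\label{app:N}

The $n$th derivative of $P$ at zero is a time-ordered correlator bounded by $e^{u\beta}$. As a tensor it therefore has norm at most $C^{n+1}$. It follows that $|P(\Delta)|\le Ce^{C\|\Delta\|}$ and that $P$ is weakly continuous on bounded sets. Hence $\Psi-\cQ$ is weakly upper semicontinuous, tends to $-\infty$ at infinity, and attains its maximum.

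Let $P_m$ be $P$ with cutoff $m$. The same bound shows that $P_m\to P$ in the Fock norm, which is the $L^2$ norm for the Gaussian measure of unit covariance.

\emph{Representation.} Averaging the Dyson series of Eq.~\eqref{HM} over $\xi_{xy}$ gives the time-ordered exponential of
\[
\frac{J_{XY}}N\sum_{\sigma\sigma'}\frac{t_\sigma t_{\sigma'}}4\iint\Big[\tfrac12(\gamma\gamma)_x(\gamma\gamma)_y+\tfrac12(\gamma'\gamma')_x(\gamma'\gamma')_y+(i\gamma\gamma')_x(i\gamma\gamma')_y\Big],
\]
where each pair has arguments $(\sigma,\tau)$ and $(\sigma',\tau')$. The same expression results from averaging the sources over $\nu$, with $\Delta_X$ on the $A$ sites and $\bar\Delta_X$ on the $B$ sites. The sites then decouple, and $P(\bar\Delta)=\overline{P(\Delta)}$ gives the equality in Eq.~\eqref{low}. The tensor bound justifies removing the cutoff term by term.

\emph{Lower bound.} Shift $\Delta_X=\Delta+\zeta_X$. The rows of $J^{-1}$ sum to one, so the density acquires the factor
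\[
\exp\Big[-N|\Lambda|\,\|\Delta\|^2-2N\operatorname{Re}\sum_X\langle\Delta,\zeta_X\rangle\Big].
\]
Apply Jensen's inequality. The term linear in $\zeta$ has mean zero. The mean of $\ln|P(\Delta+\zeta_X)|$ is at least $\ln|P(\Delta)|$, by subharmonicity and the phase invariance of $\zeta_X$. This gives $e^{N|\Lambda|\Psi(\Delta)}$ as a lower bound for every $\Delta$ within the cutoff, and hence for every $\Delta$ in the limit.

\emph{Upper bound.} Absorb $\cQ$ into the Gaussian measure. This produces a determinant smaller than one, and the covariance
\[
(J^{-1}+\cQ)^{-1}/N\ \le\ (1+\cQ)^{-1}/N .
\]
The Gaussian mean of $|\Phi|^2$ increases with the covariance when $\Phi$ is holomorphic. The left side of Eq.~\eqref{up} is therefore at most $\|P_n\|_{2N}^{2N|\Lambda|}$, where $n$ is the cutoff and the $L^{2N}$ norm is taken with covariance $(1+\cQ)^{-1}/N$.

Janson's inequality \cite{Ja} states that $\|\Phi(t\,\cdot)\|_{q}\le\|\Phi\|_2$ for holomorphic $\Phi$ and a complex Gaussian measure, if $q\ge2$ and $t^2\le2/q$. With $q=2N$, it bounds $\|P_n-P_m\|_{2N}$ by the Fock norm of $P-P_m$, for all $n\ge m$ and all $N$. For fixed $m$, the finite-dimensional Laplace method gives
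\[
\limsup_{N\to\infty}\|P_m\|_{2N}\le e^{\max(\Psi-\cQ)/2}.
\]
Letting $m\to\infty$ proves Eq.~\eqref{up}.

\emph{Insertions.} The arguments above apply also to a single cell with $J=1$. Let $O=s_\sigma(\tau)s_{\sigma'}(\tau')$, and insert $1+O_x$ at each of the $2N$ sites. This replaces $P$ by $P\,(1+\langle O\rangle_\Delta)$, for which the representation and the lower bound hold as before.

By H\"older's inequality for traces, the insertions multiply $|Z(\xi)|$ by at most $2^{2N}$. Comparing the lower bound with insertions to the upper bound without them gives
\[
\Psi(\Delta)+2\ln|1+\langle O\rangle_\Delta|\le\max\Psi+2\ln2 ,
\]
and Eq.~\eqref{ins} follows.

\section{Proof of Lemma~\ref{lem:LY}}
\label{app:LY}

Let each $e_j$, $j=1,\dots,n$, be a point or a square-integrable function, and let $Q_j$ be the associated rank-one insertion. We show that
\[
\mathcal R(z)=\sum_{S\subset\{1,\dots,n\}}\Big\langle\prod_{j\in S}z_jQ_j\Big\rangle_\Delta
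\]
has no zeros when all $\operatorname{Re}z_j>0$.

At $u=0$, Wick's theorem makes $\mathcal R$ proportional to $\sum_Sz^S|\operatorname{Pf}G_S|^2$, where $G$ is a complex antisymmetric matrix. With $\mathsf z=\operatorname{diag}(z_j)$, the square of this sum is
\[
\prod_jz_j^2\ \det\begin{pmatrix}\mathsf z^{-1}&G\\ \bar G&\mathsf z^{-1}\end{pmatrix}.
\]
The off-diagonal part of this matrix is anti-Hermitian. Its Hermitian part is thus positive definite, and the determinant does not vanish. If $W_a(\emptyset)=0$, we replace $a$ by $qa$ and let $q\to1$.

To include the interaction, add variables for both species on a time grid of spacing $\varepsilon$. Apply $1+u\varepsilon\,\partial_l\partial_h$ at each grid point, and then set the added variables to zero. By the Lieb-Sokal lemma \cite{LS}, if two polynomials $p_1,p_2$ have no zeros in the product of right half-planes, then $p_1(\partial)p_2$ has none or vanishes identically. The Riemann sums converge as $\varepsilon\to0$, because the correlators are bounded and piecewise continuous. Hurwitz's theorem and $P(\Delta)>0$ then give the claim.

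(i) By a further limit of Riemann sums, $\langle e^{zQ(f)}\rangle_\Delta$ has only imaginary zeros. It is even and of exponential type, so it equals $\prod_j(1+z^2/y_j^2)$, with $\sum_jy_j^{-2}=B(f,f)/2<1$. Every factor is positive at $z=i$.

(ii) By linearity we may take $F$ of rank one. Give $Q(F)$ the variable $z_0$, and give each $s_j$ the variable $z$. Then
\[
\mathcal R=1+c_2z^2+z_0(c_1z+c_3z^3),
\]
where $c_1=\sum_j\langle Q(F)s_j\rangle$, $c_3=\langle Q(F)s_1s_2s_3\rangle$ and $c_2=\sum_{i<j}\langle s_is_j\rangle$. All three are nonnegative, and $c_2\le3$ by Eq.~\eqref{ins}.

The absence of zeros implies that $(c_1z+c_3z^3)/(1+c_2z^2)$ has nonnegative real part for $\operatorname{Re}z>0$. If $c_2=0$, this forces $c_3=0$. Otherwise the residue at $z=i/\sqrt{c_2}$ must be nonnegative, which gives $c_3\le c_1c_2\le3c_1$.

\section{Proof of Lemma~\ref{lem:H}}
\label{app:H}

The two cases are symmetric, so let $F$ be light. Write its kernel as $\sum_ff\bar f$, and let $\mathsf E$ stand for $P^{-1}\sum_f\int d\lambda$. Put
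\[
x=\Tr K_lF,\qquad y=\Tr K_hF,\qquad\Sigma=x+y .
\]
These are finite, since $K_\sigma F$ has a bounded kernel.

The function $\varphi(\tau)=W_a(\cC,f,(h,\tau))$ is antiperiodic. In the normalized Fourier basis, the numbers $k_\omega=\mathsf E|\hat\varphi(\omega)|^2$ are the diagonal elements of $K_hF$. Hence $\sum_\omega k_\omega=y$ and $\sum_\omega k_\omega^2\le\|K_hF\|_2^2$.

Since $a$ is diagonal in the species, differentiating Wick's expansion gives
\begin{equation}
\tfrac12\dot\varphi-a\varphi=\psi,\qquad\psi(\tau)=\sum_{\tau_j\in\cC}I_j\,\delta(\tau-\tau_j).
\label{eom}
\end{equation}
Up to a sign, $I_j$ is $W_a(\cC,f)$ with the operator $\gamma_h(\tau_j)$ removed.

For $\Omega\ge1$ consider
\[
S(\Omega)=\mathsf E\sum_\omega\frac{|\hat\psi(\omega)|^2}{\omega^2+\Omega^2}=\mathsf E\sum_{i,j}I_i\bar I_j\,G_\Omega(\tau_i-\tau_j).
\]
Here $G_\Omega$ is the antiperiodic Green's function of $\Omega^2-\partial_\tau^2$. It satisfies $G_\Omega(0)=\tanh(\beta\Omega/2)/2\Omega$ and $\int_0^\beta|G_\Omega|\le\Omega^{-2}$.

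In the diagonal terms, the marked vertex retains only its light operator. Therefore $\mathsf E\sum_j|I_j|^2=ux$. In the other terms we use $2|I_iI_j|\le|I_i|^2+|I_j|^2$ and mark both vertices. By Lemma~\ref{lem:LY}(ii), their total is at most
\[
u^2\iint|G_\Omega(\tau-\tau')|\,\langle Q(F)s_l(\tau)s_l(\tau')s_h(\tau')\rangle_\Delta\ \le\ \frac{3u^2(2x+y)}{\Omega^2}.
\]
Since $\beta\ge1$, it follows that $S(\Omega)=ux/2\Omega+O(\Sigma\Omega^{-2})$. Here and below the implied constants depend only on $u$.

Now define
\[
A(\Omega)=\sum_\omega\frac{\omega^2k_\omega}{\omega^2+\Omega^2},\qquad
E(\Omega)=y-A(\Omega)=\sum_\omega\frac{\Omega^2k_\omega}{\omega^2+\Omega^2}.
\]
Equations~\eqref{eom} and \eqref{aop} give $|\tfrac12\sqrt A-\sqrt S|\le\sqrt y/4\Omega$, so that
\[
A(\Omega)=2ux/\Omega+O(\Sigma\Omega^{-3/2}).
\]
Consequently
\[
E(2\Omega)\ge A(\Omega)-A(2\Omega)=\frac{ux}\Omega+O(\Sigma\Omega^{-3/2}),\qquad
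y\le E(2\Omega)+O(\Sigma/\Omega).
\]
Adding the resulting bounds on $x$ and $y$ gives
\[
\Sigma\le(1+\Omega/u)E(2\Omega)+O(\Sigma\Omega^{-1/2}).
\]
Choose $\Omega$, depending only on $u$, so that the last term is at most $\Sigma/2$. By the Cauchy-Schwarz inequality, $E(2\Omega)\le\sqrt{\beta\Omega}\,\|K_hF\|_2$. The lemma follows, with $C_0=2(1+\Omega/u)\sqrt\Omega$.

\end{document}
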